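\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\widehat{\mathrm{HH}}}
\newcommand{\Ht}{\widehat{\mathrm H}}
\newcommand{\Ct}{\widehat{C}}
\newcommand{\cH}{\widehat{\mathcal H}}
\newcommand{\cD}{\mathcal D}
\newcommand{\BV}{\widehat{\Delta}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\title[Tate-Hochschild cohomology in homogeneous coordinates]
{The Batalin-Vilkovisky structure on the Tate-Hochschild cohomology of a group algebra in homogeneous coordinates}
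\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Wang and Zhou which describes the Batalin-Vilkovisky structure on the Tate-Hochschild cohomology of a finite group algebra $kG$ by means of centralizers. It includes the statements that the Tate cohomology of $G$ is a Batalin-Vilkovisky subalgebra and that the Tate cochains of $G$ form a cyclic $A_\infty$-subalgebra. The proof rests on one change of variables. It identifies the Tate-Hochschild cochain complex, with all its products, with $(kG\otimes T)^G$, where $T$ is the standard complete resolution and $G$ acts on $kG$ by conjugation.
\end{abstract}

\maketitle

\section*{Introduction}

The Hochschild cohomology $\HH^*(A,A)$ of an associative algebra $A$ carries a cup product and a Lie bracket of degree $-1$, which make it a Gerstenhaber algebra. When $A$ is a finite dimensional symmetric algebra, Tradler \cite{Tra} and Menichi \cite{Men} showed that the bracket can be recovered from the product and one square-zero operator, the transpose of Connes' $B$-operator. Thus $\HH^*(A,A)$ is a {\it Batalin-Vilkovisky} (BV) algebra.

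The Tate-Hochschild cohomology $\THH^*(A,A)$, which goes back to Buchweitz \cite{Buc}, continues this theory into negative degrees. For symmetric $A$ it is computed by a complex $\cD^*(A,A)$ obtained by splicing the Hochschild chains to the Hochschild cochains. Wang \cite{Wang} extended the BV structure to $\THH^*(A,A)$, and Rivera and Wang \cite{RW} lifted the product to a cyclic $A_\infty$-structure on $\cD^*(A,A)$.

\bigskip

Let now $k$ be a field and $G$ a finite group. Write ${}^gx=gxg^{-1}$, denote the centralizer of $x$ by $G_x$, and let $X$ be a set of representatives of the conjugacy classes. The additive decomposition expresses $\HH^*(kG,kG)$ as the sum of the spaces $\mathrm H^*(G_x,k)$ for $x\in X$. In these terms the cup product was found by Siegel and Witherspoon \cite{SW}, after the abelian case of Cibils and Solotar \cite{CS}, and Bouc \cite{Bouc} derived it from a theorem on Green functors. Nguyen \cite{Ngu} extended the product formula to $\THH^*(kG,kG)$. Liu and Zhou \cite{LZ} computed the BV-operator on Hochschild cochains, and Benson, Kessar and Linckelmann \cite{BKL} later described it by homotopies on projective resolutions. The whole Tate-Hochschild cochain complex was treated by Liu, Wang and Zhou \cite{LWZ}, whose work is continued in \cite{BLLWWZ}. We collect their results in one statement, in which $\Ct^*$ and $\Ht^*$ denote the Tate cochain complex and the Tate cohomology of a group.

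\begin{Main}[\cite{LWZ}]
The complex $\cD^*(kG,kG)$ is a direct sum of subcomplexes $\cH^*_x$ $(x\in X)$ with the following properties.
\begin{enumerate}[\rm (i)]
\item There is an explicit homotopy deformation retract of $\cH_x^*$ onto $\Ct^*(G_x,k)$. Hence
$$\THH^*(kG,kG)\simeq\bigoplus_{x\in X}\Ht^*(G_x,k).$$
\item Let $\gamma_x:\Ht^*(G_x,k)\to\THH^*(kG,kG)$ be the resulting injection, which is defined for every $x\in G$. Then
$$\gamma_x(a)\cup\gamma_y(b)=\sum_{g\in G_x\backslash G/G_y}\gamma_{z}\big(\cores_{W}^{G_z}(\res_W a\cup\res_W g^*b)\big),$$
where $z=x\,{}^gy$ and $W=G_x\cap{}^gG_y$. This formula lifts to the complex level.
\item The BV-operator $\BV$ preserves every $\cH^*_x$. Under the retract it becomes the operator on $\Ct^*(G_x,k)$ given by \eqref{bar-chain} and \eqref{bar-cochain} below.
\item The complex $\Ct^*(G,k)\simeq\cH_1^*$ is a cyclic $A_\infty$-subalgebra of $\cD^*(kG,kG)$, and every $\cH^*_x$ is an $A_\infty$-bimodule over it. For abelian $G$, the cyclic $A_\infty$-algebras $\cD^*(kG,kG)$ and $kG\otimes\Ct^*(G,k)$ are isomorphic.
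\item The ring $\Ht^*(G,k)$ is a unital BV subalgebra of $\THH^*(kG,kG)$, on which the BV-operator and the Lie bracket vanish.
\end{enumerate}
\end{Main}

In the numbering of the arXiv version of \cite{LWZ}, which we use throughout, (i) is Theorems 4.3 and 4.6 with Remark 4.7; (ii) is Theorem 5.1 (Nguyen's formula) with Remark 5.7; (iii) is Theorems 6.2 and 6.4; (iv) is Theorem 4.10 with Corollary 4.11; and (v) is Corollary 6.5 with Appendix A.

\bigskip

{\it Our purpose is to deduce all five assertions from a single change of variables.}

\bigskip

Let $T$ be the standard complete resolution of $k$, written in homogeneous coordinates. It has a binary and a ternary product whose definitions use only the underlying set of $G$. We show in Theorem \ref{key} that
$$\cD^*(kG,kG)\simeq (kG\otimes T)^G,\qquad m_n(x_1\otimes t_1,\dots,x_n\otimes t_n)=x_1\cdots x_n\otimes m_n(t_1,\dots,t_n).$$
Assertion (iv) then comes from the fact that $k\cdot 1$ is a subalgebra of $kG$. Assertion (i) comes from a retraction of sets $G\to G_x$, and (ii) from sorting a double sum into orbits. The operator $\BV$ leaves the factor $kG$ unchanged, which gives (iii). For $x=1$ it is induced by a chain map of degree one on a free resolution. Such a map is null-homotopic, which gives (v).

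This removes the separate identifications of the summands in three ranges of degrees, the Green functors, and Karoubi's computation of cyclic homology, all of which enter the proof in \cite{LWZ}. Nor do we need Burghelea's description of the Connes exact sequence, on which \cite{BKL} relies. Apart from the results of \cite{Wang,RW} that define the structures in the statement, we use only textbook homological algebra. We also obtain slightly more: the double coset formula is an exact identity of cochains, and both maps of the retract commute strictly with $\BV$.

Several ingredients are known. The passage to conjugation coefficients is used for cohomology rings in \cite{SW,Ngu}, and for the underlying complexes, in bar notation, in \cite[Proposition 4.8]{LWZ}. Up to normalization and the order of entries, the binary product on $T$ is the classical one \cite[\S7]{AW}. Our retract is that of \cite{LZ,LWZ} in other coordinates, and the null-homotopy in the proof of (v) is the argument by which \cite{BKL} show that their operator is independent of choices. What we add is the strict compatibility of the homogeneous coordinates with $m_2$, $m_3$, the pairing and $\BV$ in all degrees, and the proof that results from it.

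\bigskip

The paper is arranged as follows. Sections \ref{s1} and \ref{s2} set up the complexes $\cD^*(kG,kG)$ and $T$. Section \ref{s3} contains the change of variables and the proof of (iv). We prove (i) in Section \ref{s4}, (ii) in Section \ref{s5}, and (iii) and (v) in Section \ref{s6}.

\section{Reminder on the Tate-Hochschild cochain complex}\label{s1}

Tensor products are taken over $k$. We abbreviate $(g_i,\dots,g_j)$ to $g_{i,j}$, which is empty if $j<i$. The symmetrizing form of $kG$ is given on group elements by $\langle g,h\rangle=\delta_{gh,1}$.

For $n\ge0$, the space $\cD^n=C^n(kG,kG)$ of {\it cochains} consists of the maps $\phi:G^{\times n}\to kG$ that vanish when an argument is $1$. The space $\cD^{-n-1}=C_n(kG,kG)$ of {\it chains} is spanned by the tuples $(g_0,g_{1,n})$, such a tuple being zero when $g_i=1$ for some $i\ge1$. Put
\begin{align*}
(\delta\phi)(g_{1,n+1})&=g_1\phi(g_{2,n+1})+\sum_{i=1}^n(-1)^i\phi(g_{1,i-1},g_ig_{i+1},g_{i+2,n+1})+(-1)^{n+1}\phi(g_{1,n})g_{n+1},\\
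\mathsf b(g_{0,n})&=\sum_{i=0}^{n-1}(-1)^i(g_{0,i-1},g_ig_{i+1},g_{i+2,n})+(-1)^n(g_ng_0,g_{1,n-1}).
\end{align*}
The differential $\partial$ of $\cD^*=\cD^*(kG,kG)$ is $\delta$ on cochains, $(-1)^n\mathsf b$ on $C_n$ for $n\geq1$, and $g_0\mapsto\sum_{g\in G}{}^gg_0$ from $C_0$ to $C^0$. Its cohomology is $\THH^*(kG,kG)$. A non-degenerate symmetric form on $\cD^*$ pairs $\cD^n$ with $\cD^{-n-1}$ by
$$\langle\phi,(g_0,g_{1,n})\rangle=\langle\phi(g_{1,n}),g_0\rangle.$$

\subsection{The products}\label{products}
By \cite[Theorem 6.3 and Proposition 6.5]{RW}, $\cD^*$ is a cyclic $A_\infty$-algebra with $m_1=\partial$, $m_2=\cup$ and $m_n=0$ for $n>3$. Cyclicity is the rule
\begin{equation}\label{cyclic}
\langle m_n(a_0,\dots,a_{n-1}),a_n\rangle=\pm\langle a_0,m_n(a_1,\dots,a_n)\rangle,
\end{equation}
where the sign depends only on $n$ and the degrees, and is $+$ for $n=2$. A {\it cyclic $A_\infty$-subalgebra} is a graded subspace which is closed under all $m_n$ and on which the form is non-degenerate.

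The products are as follows (cf. \cite[Section 2]{LWZ}). For cochains $\phi,\psi$ of degrees $p,q$ and chains $\alpha=(g_0,g_{1,r})$, $\beta=(h_0,h_{1,s})$,
\begin{align}
(\phi\cup\psi)(e_{1,p+q})&=\phi(e_{1,p})\,\psi(e_{p+1,p+q}),\label{D1}\\
\alpha\cup\beta&=\sum_{g\in G}(gh_0,h_{1,s},g^{-1}g_0,g_{1,r}),\label{D2}\\
m_3(\phi,\alpha,\psi)(e_{1,l})&=\sum_{i,j}\sum_{g\in G}(-1)^{i+1}\phi(e_{1,i},g,g_{j+1,r})\,g_0\,\psi(g_{1,j},g^{-1},e_{i+1,l}).\label{D3}
\end{align}
Here $l=p+q-r-2$, and the first sum in \eqref{D3} is over $0\le i\le l$ and $0\le j\le r$ with $i+1+r-j=p$. If $l<0$, then $m_3(\phi,\alpha,\psi)=0$. Also, $m_3$ vanishes whenever two adjacent arguments are of the same kind, that is, both chains or both cochains.

The remaining values are determined by \eqref{cyclic}. Indeed, $\langle a\cup b,c\rangle$ is invariant under rotation of $(a,b,c)$. If the degrees add up to $-1$, both kinds occur, so exactly one rotation puts two elements of the same kind in front. Likewise, $m_3(\alpha,\psi,\beta)$ is determined by $\langle a,m_3(\alpha,\psi,\beta)\rangle=\pm\langle m_3(a,\alpha,\psi),\beta\rangle$ for all $a$.

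\subsection{The BV-operator}
Connes' operator on $C_n(kG,kG)$ is
\begin{equation}\label{connes}
B(g_0,g_{1,n})=\sum_{j=0}^n(-1)^{n(j+1)}(1,g_{j+1,n},g_{0,j}).
\end{equation}
The operator $\BV$ is zero on $\cD^0$. On $\cD^{>0}$ it is defined by $\langle\BV\phi,\alpha\rangle=\langle\phi,B\alpha\rangle$. On $C_n$ it is $\varepsilon_nB$, where $\varepsilon_n=\pm1$ is fixed by the sign convention. By \cite[Theorem 6.17]{Wang} and \cite[Corollary 6.7]{RW}, $(\THH^*(kG,kG),\cup,\BV)$ is a BV-algebra, with Lie bracket
\begin{equation}\label{bracket}
[a,b]=-(-1)^{(|a|-1)|b|}\big(\BV(a\cup b)-\BV a\cup b-(-1)^{|a|}a\cup\BV b\big).
\end{equation}
To determine the BV structure is therefore to determine $\cup$ and $\BV$.

\begin{Rem}
In \cite{LWZ} one has $\varepsilon_n=1$, whereas $\varepsilon_n=(-1)^{n+1}$ makes $\BV$ anticommute with $\partial$. Our arguments do not depend on $\varepsilon_n$, or on the sign in \eqref{cyclic} for $n=3$. In negative degrees our $\partial$ is opposite to the one printed in \cite[Remark 2.2]{LWZ}. The Leibniz rule for our sign is checked in Lemma \ref{cup}.
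\end{Rem}

\section{Tate cohomology and the standard complete resolution}\label{s2}

Let $E$ be a finite non-empty set. Let $P_n=P_n(E)$ be spanned by the symbols $[v]=[v_0,\dots,v_n]$ with $v_i\in E$, where $[v]=0$ if two adjacent entries agree. The boundary is $d[v]=\sum_i(-1)^i[v_{0,i-1},v_{i+1,n}]$, with $d=0$ on $P_0$. For $e\in E$ we have $d[e,v_0]=[v_0]-[e]$ and
\begin{equation}\label{cone}
d[e,c]=c-[e,dc]\qquad(c\in P_n,\ n\ge1),
\end{equation}
so $P_*$ is a resolution of $k$. We regard the dual $P^n$ of $P_n$ as a space of functions on tuples, and write $\one\in P^0$ for the constant function $1$. Splicing gives an acyclic complex $T(E)$, with $T^n=P^n$ and $T^{-n-1}=P_n$ for $n\geq0$, and
$$\partial F=F\circ d\quad(F\in P^n),\qquad \partial[v_0]=\one,\qquad\partial c=(-1)^ndc\quad(c\in P_n,\ n\ge1).$$
Evaluation defines a non-degenerate symmetric form on $T(E)$, and these formulas give
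\begin{equation}\label{adjoint}
\langle\partial a,b\rangle=(-1)^{|a|+1}\langle a,\partial b\rangle.
\end{equation}

Put $T=T(G)$, with $G$ acting by left translation. For every subgroup $H$, the $k$-dual $T^\vee$ is a complete free resolution of $k$ over $kH$. Hence $(M\otimes T)^H=\Hom_{kH}(T^\vee,M)$ computes $\Ht^*(H,M)$ for any $kH$-module $M$. For $W\leq H$, restriction, corestriction and conjugation are induced by the inclusion $T^H\subseteq T^W$, the trace $\tr_W^H=\sum_{h\in H/W}h$ and the action of $G$, respectively \cite[Chapter VI]{Brown}.

The {\it Tate cochain complex} $\Ct^*(H,k)$ is $T(H)^H$. To recover its usual bar notation, set
$$\overline v=(v_0^{-1}v_1,\dots,v_{n-1}^{-1}v_n).$$
A group cochain $f$ corresponds to the function $v\mapsto f(\overline v)$, and a group chain $(h_{1,n})$ to the sum of all $[v]\in P_n(H)$ with $\overline v=h_{1,n}$.

\begin{Def}\label{Tproducts}
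For $F\in P^p$, $F'\in P^q$, $[v]\in P_r$ and $[w]\in P_s$, put
\begin{align*}
(F\cdot F')(u_{0,p+q})&=F(u_{0,p})F'(u_{p,p+q}),\\
[v]\cdot[w]&=[w,v],\\
m_3(F,[v],F')(u_{0,l})&=\sum_{i,j}(-1)^{i+1}F(u_{0,i},v_{j,r})F'(v_{0,j},u_{i,l}),
\end{align*}
with $l,i,j$ as in \eqref{D3}. Extend $m_2=\cdot$ and $m_3$ to all of $T$ by the vanishing conditions and the instances of \eqref{cyclic} used in Section \ref{products}.
\end{Def}

Written out, the mixed binary products are
$$\begin{array}{lll}
F\cdot[v]=F(v_{r-p,r})[v_{0,r-p}],\quad&[v]\cdot F=F(v_{0,p})[v_{p,r}]\quad&\text{if }p\le r,\\[2pt]
F\cdot[v]=F(-,v),&[v]\cdot F=F(v,-)&\text{if }p>r.
\end{array}$$
In particular $\one$ is a unit. Since the group law does not occur in the definition, $m_2$ and $m_3$ are $G$-equivariant.

\begin{Lem}\label{cup}
The product of $T$ satisfies the Leibniz rule. For every $H\le G$ it induces the cup product of $\Ht^*(H,k)$.
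\end{Lem}

\begin{proof}
For two cochains this is the usual Alexander-Whitney rule. For two chains it follows from $d[w,v]=[dw,v]+(-1)^{s+1}[w,dv]$ on multiplying by $(-1)^{r+s+1}$. In this one formula the boundary of a single entry is read as the empty tuple, which plays the role of $\one$. In general, by \eqref{adjoint}, the rule asserts that
$$\Omega(a,b,c)=\langle\partial a\cdot b,c\rangle+(-1)^{|a|}\langle a\cdot\partial b,c\rangle+(-1)^{|a|+|b|}\langle a\cdot b,\partial c\rangle$$
vanishes when $|a|+|b|+|c|=-2$. Cyclicity gives $\Omega(c,a,b)=(-1)^{|c|}\Omega(a,b,c)$, so we may assume that $a$ and $b$ are of the same kind. These are the two cases already treated.

We thus obtain natural pairings $\Ht^p(H,M)\otimes\Ht^q(H,M')\to\Ht^{p+q}(H,M\otimes M')$. The Leibniz rule makes them compatible with connecting homomorphisms. For $p=q=0$ they are induced by $M^H\otimes M'^H\to(M\otimes M')^H$, because $\one\cdot\one=\one$. By dimension shifting, these properties characterize the cup product \cite[\S7]{AW}.
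\end{proof}

\section{The Tate-Hochschild cochain complex in homogeneous coordinates}\label{s3}

Let $G$ act on $kG\otimes T$ by $g(x\otimes t)={}^gx\otimes gt$. Put
\begin{equation}\label{tensor}
m_n(x_1\otimes t_1,\dots,x_n\otimes t_n)=x_1\cdots x_n\otimes m_n(t_1,\dots,t_n)\qquad(n=1,2,3),
\end{equation}
where $m_1=\partial$, and $\langle x\otimes t,y\otimes t'\rangle=\langle x,y\rangle\langle t,t'\rangle$. The operations are equivariant, so they preserve $(kG\otimes T)^G$.

As $kG\otimes T$ is free over $kG$, every invariant element has the form $Na$, where $N=\sum_{g\in G}g$. For invariant $b$ set
$$\langle Na,b\rangle_G=\langle a,b\rangle.$$
This form is well defined and symmetric, since $\langle a,Na'\rangle=\langle Na,a'\rangle$.

We view elements of $kG\otimes P^n$ as $kG$-valued functions. We say that a pair $(x,v)\in G\times G^{\times(n+1)}$ {\it represents} the chain $(v_n^{-1}xv_0,\overline v)$.

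\begin{Thm}\label{key}
The formulas
$$\Phi(\phi)(v)=v_0\,\phi(\overline v)\,v_n^{-1},\qquad\Phi(v_n^{-1}xv_0,\overline v)=N(x\otimes[v])$$
define an isomorphism of complexes $\Phi:\cD^*\to(kG\otimes T)^G$. It commutes with $m_2$ and $m_3$, and it carries the form of $\cD^*$ to $\langle\cdot,\cdot\rangle_G$.
\end{Thm}

\begin{proof}
An invariant function can be prescribed freely on the non-zero symbols $[v]$ with $v_0=1$. The pairs representing a given tuple $(g_0,g_{1,n})$ form one free $G$-orbit. Hence $\Phi$ is well defined and bijective. It preserves the forms because
$$\langle\phi(\overline v),v_n^{-1}xv_0\rangle=\langle\Phi(\phi)(v),x\rangle.$$

{\it The differential.} The $i$-th term of $v_0\,(\delta\phi)(\overline v)\,v_{n+1}^{-1}$ is $(-1)^i\Phi(\phi)(v_{0,i-1},v_{i+1,n+1})$. If $(x,v)$ represents $(g_0,g_{1,n})$, then omitting $v_i$ gives a pair representing the $i$-th tuple in $\mathsf b(g_{0,n})$. For the two outer terms this is because $g_0g_1=v_n^{-1}xv_1$ and $g_ng_0=v_{n-1}^{-1}xv_0$. In degree $-1$, both $\partial\Phi(g_0)$ and $\Phi(\partial g_0)$ equal $\sum_g{}^gg_0\otimes\one$.

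{\it The product \eqref{D1}.} Inserting $u_p^{-1}u_p$ between the two factors gives
$$\Phi(\phi\cup\psi)(u)=\Phi(\phi)(u_{0,p})\,\Phi(\psi)(u_{p,p+q}).$$

{\it The product \eqref{D2}.} Fix a pair $(x,v)$ representing $\alpha$. As $(y,w)$ runs over the pairs representing $\beta$, the element $g=v_r^{-1}xw_s$ runs once over $G$. For this $g$,
$$gh_0=v_r^{-1}xyw_0,\qquad g^{-1}g_0=w_s^{-1}v_0,$$
so the corresponding term of \eqref{D2} is represented by $(xy,(w,v))$. Therefore
$$\Phi(\alpha\cup\beta)=N\big((x\otimes[v])\cdot\Phi(\beta)\big)=\Phi(\alpha)\cdot\Phi(\beta).$$

{\it The product \eqref{D3}.} Fix $i,j$ and $u=u_{0,l}$, and take $e_{1,l}=\overline u$. As $(x,v)$ runs over the pairs representing $\alpha$, the element $g=u_i^{-1}v_j$ runs once over $G$. The corresponding term of $\Phi(m_3(\phi,\alpha,\psi))(u)$ is $(-1)^{i+1}$ times
$$u_0\,\phi\big(\overline{(u_{0,i},v_{j,r})}\big)\,v_r^{-1}xv_0\,\psi\big(\overline{(v_{0,j},u_{i,l})}\big)\,u_l^{-1}
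=\Phi(\phi)(u_{0,i},v_{j,r})\;x\;\Phi(\psi)(v_{0,j},u_{i,l}).$$
These terms add up to $m_3(\Phi\phi,\Phi\alpha,\Phi\psi)(u)$.

{\it The remaining products.} The vanishing conditions on $m_3$ are the same on both sides. By Section \ref{products}, it remains to see that the instances of \eqref{cyclic} used there hold for $\langle\cdot,\cdot\rangle_G$. They hold in $T$ by definition, and hence in $kG\otimes T$. For invariant elements $a_0=Na,\ a_1,\dots,a_n$, equivariance gives $m_n(a_0,\dots,a_{n-1})=Nm_n(a,a_1,\dots,a_{n-1})$. Thus
\begin{align*}
\langle m_n(a_0,\dots,a_{n-1}),a_n\rangle_G&=\langle m_n(a,a_1,\dots,a_{n-1}),a_n\rangle\\
&=\pm\langle a,m_n(a_1,\dots,a_n)\rangle=\pm\langle a_0,m_n(a_1,\dots,a_n)\rangle_G.\qedhere
\end{align*}
\end{proof}

From now on we identify $\cD^*$ with $(kG\otimes T)^G$. If $C_x$ is the conjugacy class of $x$, then
$$\cD^*=\bigoplus_{x\in X}\cH^*_x,\qquad\cH_x^*=(kC_x\otimes T)^G.$$
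These are the summands considered in \cite{LWZ}. Indeed, by the formulas for $\Phi$, the complex $\cH^*_x$ is spanned by the cochains with $\phi(g_{1,n})\in kC_x\,g_1\cdots g_n$ and the chains with $g_0\cdots g_n\in C_x$. The map $t\mapsto1\otimes t$ identifies $\Ct^*(G,k)=T^G$ with $\cH_1^*$. In bar notation it is
\begin{equation}\label{embedding}
f\mapsto\big(g_{1,n}\mapsto f(g_{1,n})\,g_1\cdots g_n\big),\qquad(g_{1,n})\mapsto\big((g_1\cdots g_n)^{-1},g_{1,n}\big).
\end{equation}

\begin{Cor}\label{subalgebra}
Assertion {\rm (iv)} of the Main Theorem holds.
\end{Cor}

\begin{proof}
By \eqref{tensor}, if one argument of $m_n$ lies in $\cH^*_x$ and the others lie in $\cH^*_1$, then the value lies in $\cH^*_x$. So $\cH_1^*$ is an $A_\infty$-subalgebra and each $\cH_x^*$ is a bimodule over it. By \eqref{embedding}, the form restricts to the evaluation of group cochains on group chains, which is non-degenerate. If $G$ is abelian, it acts trivially on $kG$. Then $(kG\otimes T)^G=kG\otimes T^G$, with the operations \eqref{tensor} and the tensor product form.
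\end{proof}

\section{The additive decomposition at the complex level}\label{s4}

An element $a=\sum_{z\in G}z\otimes a_z$ of $kG\otimes T$ is invariant exactly when $a_{gzg^{-1}}=ga_z$ for all $g,z$. Hence, for any $x\in G$, the map $a\mapsto a_x$ is an isomorphism of complexes $\cH^*_x\to T^{G_x}$. We denote its inverse by $\gamma_x$, so that
\begin{equation}\label{gamma}
\gamma_x(t)=\tr_{G_x}^G(x\otimes t),\qquad\gamma_{gxg^{-1}}(gt)=\gamma_x(t).
\end{equation}

It remains to compare $T(G)$ with $T(H)$ for $H=G_x$. Choose representatives $S\ni1$ of the cosets $Hg$, and define $\pi:G\to H$ by $\pi(hg)=h$ for $h\in H$ and $g\in S$. This map is $H$-equivariant and is the identity on $H$. Applying it to each entry gives a chain map $\pi:P_*(G)\to P_*(H)\subseteq P_*(G)$. The usual prism operator
$$K[v_{0,n}]=\sum_{j=0}^n(-1)^j[\pi v_0,\dots,\pi v_j,v_j,\dots,v_n]$$
is $H$-equivariant and satisfies $dK+Kd=\id-\pi$. Define $\iota_x:T(H)\to T$, $\rho_x:T\to T(H)$ and $\sigma_x:T\to T$ by the following table, in which $F\circ K$ means $0$ for $F\in P^0$.
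$$\begin{array}{c|ccc}
&\iota_x&\rho_x&\sigma_x\\ \hline
c\in P_n&c&\pi c&(-1)^{n+1}Kc\\
F\in P^n&F\circ\pi&F|_{P_n(H)}&F\circ K
\end{array}$$

\begin{Thm}\label{retract}
The maps $\widehat\iota_x=\gamma_x\iota_x$, $\widehat\rho_x=\rho_x\gamma_x^{-1}$ and $\widehat\sigma_x=\gamma_x\sigma_x\gamma_x^{-1}$ form a homotopy deformation retract of $\cH^*_x$ onto $\Ct^*(G_x,k)$. That is, $\widehat\iota_x$ and $\widehat\rho_x$ are chain maps, and
$$\widehat\rho_x\widehat\iota_x=\id,\qquad\id-\widehat\iota_x\widehat\rho_x=\partial\widehat\sigma_x+\widehat\sigma_x\partial.$$
\end{Thm}

\begin{proof}
The maps $\iota_x$ and $\rho_x$ commute with $\partial$ on each half of the complex. They also do so in degree $-1$, because they send each symbol $[v_0]$ to such a symbol and $\one$ to $\one$. We have $\rho_x\iota_x=\id$ since $\pi|_H=\id$. The identity $\id-\iota_x\rho_x=\partial\sigma_x+\sigma_x\partial$ is $dK+Kd=\id-\pi$ on chains and its transpose on cochains. The differential $P_0\to P^0$ does not contribute, as $\sigma_x$ vanishes on $P^0$. Now take $H$-invariants and apply $\gamma_x$.
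\end{proof}

This proves (i). Since $\iota_x$ preserves $\one$, it is a comparison map of complete resolutions. So $\widehat\iota_x$ and $\gamma_x$ induce the same injection $\Ht^*(G_x,k)\to\THH^*(kG,kG)$.

\section{The cup product formula}\label{s5}

\begin{Thm}\label{product}
Let $x,y\in G$, $a\in T^{G_x}$ and $b\in T^{G_y}$. With $z=x\,{}^gy$ and $W=G_x\cap{}^gG_y$, we have in $\cD^*$
$$\gamma_x(a)\cup\gamma_y(b)=\sum_{g\in G_x\backslash G/G_y}\gamma_z\big(\tr_W^{G_z}(a\cdot gb)\big).$$
\end{Thm}

\begin{proof}
By \eqref{tensor} and \eqref{gamma},
\begin{equation}\label{double}
\gamma_x(a)\cup\gamma_y(b)=\sum_{(h,h')\in G/G_x\times G/G_y}{}^hx\,{}^{h'}y\otimes(ha\cdot h'b).
\end{equation}
The $G$-orbits of the index set are those of the pairs $(G_x,gG_y)$, one for each double coset. Such a pair has stabilizer $W$, which is contained in $G_z$. Its orbit therefore contributes
\[
\tr_W^G\big(z\otimes(a\cdot gb)\big)=\tr_{G_z}^G\big(z\otimes\tr_W^{G_z}(a\cdot gb)\big).\qedhere
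\]
\end{proof}

Passing to cohomology and using Lemma \ref{cup}, we obtain (ii). If each $z$ is moved into $X$ by \eqref{gamma}, the formula takes the shape of \cite[Theorem 5.5]{Ngu}.

\begin{Rem}
Equation \eqref{double} also gives the product transferred along the retract. For $x,y,z\in X$, $a\in\Ct^*(G_x,k)$ and $b\in\Ct^*(G_y,k)$, its component in $\Ct^*(G_z,k)$ is
$$\sum\rho_z(h\iota_xa\cdot h'\iota_yb),$$
summed over the $(h,h')\in G/G_x\times G/G_y$ with ${}^hx\,{}^{h'}y=z$. This one expression covers the non-negative degrees treated in \cite{LZ}, the negative degrees treated in \cite[Remark 5.7]{LWZ}, and the mixed degrees treated in \cite{BLLWWZ}.
\end{Rem}

\section{The $\BV$-operator formula}\label{s6}

For $x\in G$ define $B_x:P_n(G)\to P_{n+1}(G)$ by
$$B_x[v]=\sum_{j=0}^n(-1)^{n(j+1)}[v_j,\dots,v_n,xv_0,\dots,xv_j].$$
Then $gB_x=B_{gxg^{-1}}\,g$, so $B_x$ commutes with $G_x$. Let $\BV_x$ be the operator on $T$ which is $\varepsilon_nB_x$ on $P_n$, zero on $P^0$, and $F\mapsto F\circ B_{x^{-1}}$ on $P^{n}$ for $n\geq1$. Since $x\in G_x$, the same formulas define $\BV_x$ on $T(G_x)$, and hence on $\Ct^*(G_x,k)$. Taking $v=(1,h_1,h_1h_2,\dots,h_1\cdots h_n)$, we find in bar notation
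\begin{align}
\BV_x(h_{1,n})&=\varepsilon_n\sum_{j=0}^n(-1)^{n(j+1)}\big(h_{j+1,n},(h_1\cdots h_n)^{-1}x,h_{1,j}\big),\label{bar-chain}\\
(\BV_xf)(h_{1,n})&=\sum_{j=0}^n(-1)^{n(j+1)}f\big(h_{j+1,n},(h_1\cdots h_n)^{-1}x^{-1},h_{1,j}\big).\label{bar-cochain}
\end{align}
The next result is therefore assertion (iii).

\begin{Thm}\label{delta}
For $a=\sum_{x\in G}x\otimes a_x$ in $\cD^*$ we have $\BV a=\sum_{x\in G}x\otimes\BV_xa_x$. Consequently $\BV$ preserves each $\cH_x^*$, and
$$\BV\,\widehat\iota_x=\widehat\iota_x\BV_x,\qquad\widehat\rho_x\BV=\BV_x\widehat\rho_x.$$
\end{Thm}

\begin{proof}
If $(x,v)$ represents $(g_0,g_{1,n})$, then $(x,(v_{j,n},xv_{0,j}))$ represents $(1,g_{j+1,n},g_{0,j})$. So \eqref{connes} reads $B\,N(x\otimes[v])=N(x\otimes B_x[v])$. Together with $gB_x=B_{gxg^{-1}}\,g$, this is the first claim for chains. For a cochain $F\in\cD^{n+1}$, transposition gives
$$\langle(\BV F)(v),y\rangle=\langle F(B_y[v]),y\rangle\qquad(y\in G).$$
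Pairing with $y=x^{-1}$ extracts the coefficient of $x$, so $(\BV F)_x=F_x\circ B_{x^{-1}}$.

Finally, $\pi$ and the inclusion $G_x\subseteq G$ commute with left multiplication by $x^{\pm1}$, and hence with $B_{x^{\pm1}}$. Thus $\iota_x$ and $\rho_x$ commute with $\BV_x$.
\end{proof}

The following lemma is an instance of the standard identity for paracyclic modules \cite{GJ}. We need only the case $x=1$, but the verification is the same for all $x$.

\begin{Lem}\label{homotopy}
On $P_*(G)$ we have $dB_x+B_xd=x-\id$.
\end{Lem}

\begin{proof}
Let $z_j=(v_{j,n},xv_{0,j})$. In $dB_x[v]$ the first face of $z_j$ cancels the last face of $z_{j+1}$. The first face of $z_n$ and the last face of $z_0$ leave $[xv]-[v]$. An inner face of $z_j$ omits either $v_i$ with $i>j$ or $xv_i$ with $i<j$. Its sign is $(-1)^{n(j+1)+i-j}$ or $(-1)^{nj+i-j+1}$, respectively. These faces are exactly the terms of $B_xd[v]$, where they have the opposite signs $(-1)^{i+(n-1)(j+1)}$ and $(-1)^{i+(n-1)j}$.
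\end{proof}

\begin{Cor}
Assertion {\rm (v)} of the Main Theorem holds.
\end{Cor}

\begin{proof}
By \eqref{tensor} and Lemma \ref{cup}, the split injection $\gamma_1:t\mapsto1\otimes t$ induces an embedding of unital algebras $\Ht^*(G,k)\to\THH^*(kG,kG)$. Its image is stable under $\BV$ by Theorem \ref{delta}, and hence under the bracket \eqref{bracket}. So it is a BV subalgebra.

Define $G$-equivariant maps $U:P_n\to P_{n+2}$ on basis elements, recursively in $n$, by
$$U[v]=\big[v_0,(B_1+Ud)[v]\big].$$
We claim that $dU=B_1+Ud$. If this holds in degrees below $n$, then Lemma \ref{homotopy} gives
$$d(B_1+Ud)=-B_1d+(B_1+Ud)d=0$$
on $P_n$, and \eqref{cone} yields the claim on $P_n$.

Now consider a cocycle of $T^G$. If it is a chain $c$, then $B_1c=dUc=\pm\partial Uc$. If it is a cochain $F$ of positive degree, then $F\circ B_1=-(F\circ U)\circ d$. Both are coboundaries in $T^G$, and $\BV_1$ is zero in degree $0$. Hence $\BV$ vanishes on $\Ht^*(G,k)$, and by \eqref{bracket} so does the bracket. This completes the proof of the Main Theorem.
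\end{proof}

\begin{Rem}
Lemma \ref{homotopy} says that $B_x$ is a $G_x$-equivariant homotopy between the identity and multiplication by $x$. With Theorem \ref{delta}, this recovers, up to sign conventions, the description of the BV-operator of $\HH^*(kG,kG)$ in \cite[Theorem 1.2]{BKL}. Also, the negative degrees are closed under $\cup$ and $\BV$. Restricting (v) to them gives the statement on stable Hochschild homology in \cite[Theorem 6.9]{LWZ}.
\end{Rem}

\end{document}
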